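\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Ulam spectrum, Lyapunov exponent and Poincar\'e recurrences\\
for area-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove upper bounds on the number of slow relaxation modes of the
generalized Ulam matrix of an area-preserving map. On a chaotic component
with Lyapunov exponent $h>0$ and a boundary of zero area, the fraction of
eigenvalues outside any circle of radius larger than $3/(2+\cosh(h/2))$
tends to zero with the cell size. The limiting density of relaxation rates
therefore has a gap, and the power law proposed by Frahm and Shepelyansky
cannot hold in the continuous limit. For a finite grid of $M\times M$
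cells, and for a class of maps that includes the Chirikov standard map with
$K\notin\pi\mathbb Z$, we bound the fraction of rates below $\gamma$ through
the area of sticking orbits. Under algebraic assumptions on this area and on
the boundary, the bound takes the form $\gamma^\beta(\ln M)^{1-\beta}$,
where $\beta$ is the Poincar\'e exponent. It has the exponent seen in
simulations, but a vanishing prefactor.
\end{abstract}

\section{Introduction}

In a typical area-preserving map, chaotic motion coexists with stability
islands. The usual model is the Chirikov standard map \cite{chirikov},
\begin{equation}\label{std}
\bar y=y+\frac{K}{2\pi}\sin(2\pi x),\qquad \bar x=x+\bar y \pmod 1 ,
\end{equation}
whose golden invariant curve is critical at $K_g=0.9716\ldots$
\cite{greene}. Chaotic orbits stick near the islands for long times. In
simulations the probability of a Poincar\'e recurrence longer than $t$
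decays as $P(t)\propto t^{-\beta}$ with $\beta\approx1.5$
\cite{karney,chsh}. The area of orbits with a small finite-time Lyapunov
exponent at time $n$ is found to decay as $n^{1-\beta}$ \cite{artuso}.

The Ulam method \cite{ulam} replaces a map by a Markov chain on a grid of
cells. It recovers the invariant density of piecewise expanding interval
maps \cite{li}, but it can produce spurious eigenvalues even for hyperbolic
torus maps \cite{bkl}. Frahm and Shepelyansky \cite{fs10} adapted it to a
divided phase space by collecting the transitions along one chaotic orbit.
They computed the relaxation rates $\gamma_k=-2\ln|\lambda_k|$ of the
resulting matrix on grids up to $M=1600$. Their main conclusion was that the
fraction of rates below $\gamma$ has a continuous limit with
\begin{equation}\label{law}
\rho_\Sigma(\gamma)\approx A_\Sigma\,\gamma^{\beta}
\quad(\gamma\to0),\qquad A_\Sigma\to{\rm const}>0\quad(M\to\infty),
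\end{equation}
and they conjectured that this $\beta$ is the Poincar\'e exponent.

Later work on this question has been numerical. The same exponent was found
with an absorbing region in \cite{fs13}. There the number of slow modes grew
more slowly than the matrix size, which was related to the fractal Weyl law
of the open system. For the cat map the bulk of the rates was located near
$2h$ \cite{es}. Leading modes of the standard map with weak diffusion are
classified in \cite{amey}. On the rigorous side, the outer spectrum of
propagators with smooth noise is known for uniformly hyperbolic and for
certain regular maps \cite{nonn}. We know of no earlier theorem on
$\rho_\Sigma$ for a nonuniformly hyperbolic map.

Here we prove two results. Theorem~\ref{t1} shows that a positive Lyapunov
exponent alone opens an explicit gap in the limiting density. No mixing rate
or uniform hyperbolicity is needed. This disproves (\ref{law}) as a
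statement about the continuous limit, and a linked twist map gives a
counterexample for which all hypotheses are known to hold.
Theorem~\ref{t2} and its corollary show what survives on a finite grid:
under stated assumptions on the sticking, $\gamma^\beta$ with the Poincar\'e
exponent is an upper bound, and the prefactor decays logarithmically.

Several ideas are borrowed. Counting eigenvalues through the singular values
of a power of the matrix is the approach used for damped waves and damped
quantum maps \cite{sjostrand,schenck}. Comparing contraction with diffusion
across a filament goes back to Batchelor \cite{batchelor}. We use the
weighted Cauchy--Schwarz argument behind Carlson's inequality
\cite{carlson}, and Nash's decay argument \cite{nash}. States have been
counted by the area of the sticking region in quantum chaos
\cite{ketzmerick}. The main new ingredient is Lemma~\ref{l2}, which bounds
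the loss of norm in a cell average for any position of the grid.

Section~2 defines the matrices, and Section~3 proves the inequality for cell
averages. The continuous limit is treated in Section~4. Finite grids and
recurrences are treated in Section~5. Section~6 applies the results to
particular maps, and Section~7 discusses them.

\section{Generalized Ulam method}

Let $T$ be an area-preserving bijection of the unit torus, and let
$\Omega=T\Omega$ be a set of area $|\Omega|>0$. We assume that $T$ is
differentiable with $|\det DT|=1$ at almost every point of $\Omega$, and
that $\ln\|DT\|$ is integrable on $\Omega$. Then the Lyapunov exponent
\[
h(z)=\lim_{n\to\infty}\frac1n\ln\|DT^n(z)\|
\]
exists almost everywhere on $\Omega$. We call $\Omega$ a \emph{chaotic
component} if it is ergodic and $h>0$.

Divide the torus into $M^2$ equal squares $C_j$, and let $j(z)$ label the
cell containing $z$. Put
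\[
p_j=M^2|\Omega\cap C_j|,\qquad F_{ij}=M^2|\Omega\cap C_j\cap T^{-1}C_i| .
\]
The visited cells form the set $J=\{j:p_j>0\}$, of size $N_d$, and we write
$\Omega_M$ for their union. The generalized Ulam matrix is
\[
S_{ij}=F_{ij}/p_j,\qquad i,j\in J .
\]
For ergodic $\Omega$, Birkhoff's theorem shows that $S$ is the limit of the
one-trajectory matrix of \cite{fs10} as the trajectory length grows, for
almost every initial point. For $\Omega$ equal to the torus it is Ulam's
original matrix. Let $\lambda_k$ be the eigenvalues of $S$ with algebraic
multiplicity, and put
\[
\gamma_k=-2\ln|\lambda_k|\in[0,\infty],\qquad
N(\gamma)=\#\{k:\gamma_k\le\gamma\},\qquad \rho_\Sigma=N/N_d .
\]
Since $|\Omega|M^2\le N_d\le M^2$, it suffices to bound $N/M^2$.

The boundary of $\Omega$ enters through the excess area
\[
b_M=|\Omega_M|-|\Omega|=M^{-2}\sum_{j\in J}(1-p_j).
\]
Let $\bar\Omega$ be the support of the area measure on $\Omega$. Up to grid
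lines, $\Omega_M$ contains $\bar\Omega$ and lies within $\sqrt2/M$ of it.
Hence $b_M\to b=|\bar\Omega|-|\Omega|$. The condition $b=0$ holds if
$\Omega$ has a boundary of zero area. It is also the condition under which
$N_d$ measures the chaotic area, as it is taken to do in \cite{fs10}.

We use two auxiliary matrices,
\[
B_{ij}=\frac{F_{ij}}{\sqrt{p_ip_j}},\qquad Q_{ij}=M^2|C_j\cap T^{-1}C_i| .
\]
The matrix $B$ is similar to $S$, and we extend it by zero outside $J$. The
matrix $Q$ is the Ulam matrix of the whole torus. The row and column sums of
$F$ are $p_i$ and $p_j$, so Cauchy--Schwarz gives $\|B\|\le1$ in the
Euclidean operator norm. Likewise $\|Q\|\le1$. Below, $e_j$ are the basis
vectors, $\one_A$ is the projection on a set $A$ of cells, and
$\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{l1}
For $n\ge1$ we have $\|B^n-Q^n\one_J\|_{\HS}^2\le3n^2b_MM^2$.
\end{lemma}

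\begin{proof}
Both $B-F$ and $Q-F$ have nonnegative entries, so
\[
(B_{ij}-Q_{ij})^2\le(B_{ij}-F_{ij})^2+(Q_{ij}-F_{ij})^2 .
\]
Sum over all $i$ and over $j\in J$. Column $j$ of $Q-F$ has sum
$1-p_j\le1$, so the last term contributes at most $b_MM^2$. Also
\[
(B_{ij}-F_{ij})^2=B_{ij}^2(1-\sqrt{p_ip_j})^2
\le B_{ij}^2\,[(1-p_i)+(1-p_j)] .
\]
Rows and columns of $B$ have norm at most $1$, so this term contributes at
most $2b_MM^2$. This proves the case $n=1$. The general case follows from
$B^n-Q^n\one_J=\sum_{s=0}^{n-1}Q^s(B-Q\one_J)B^{n-1-s}$.
\end{proof}

\section{Averaging over a cell}

When working with functions we measure lengths in units of $1/M$, so that
cells are unit squares. Vectors are identified with functions constant on
cells, and the Euclidean norm becomes the $L^2$ norm. Then $Q=\Pi U$, where
$Uf=f\circ T^{-1}$ is unitary and $\Pi$ is the orthogonal projection that
averages over each cell. We have $\Pi=\Pi_2\Pi_1$, where $\Pi_1$ and $\Pi_2$
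average over the horizontal and the vertical unit segments inside each cell.

Let $\ell$ be an affine function with unit gradient. For a nonzero $g\ge0$
supported in a small part of the torus, define the \emph{width}
\[
w(g)=\|\ell g\|/\|g\| .
\]
The variance of $\ell$ on a cell is $\sigma^2=1/12$ for every direction of
the gradient. Hence
\begin{equation}\label{minw}
w(f)\ge\sigma\quad\text{if $f$ is constant on cells.}
\end{equation}
Along the stable direction the map keeps reducing the width, and the
averaging must restore it. The next lemma gives the price of this in norm.
Put
\begin{equation}\label{Gamma}
\Gamma(h)=2\ln\frac{2+\cosh(h/2)}{3}\quad(h\ge0),\qquad
\Gamma(h)=0\quad(h\le0).
\end{equation}
This function is convex and nondecreasing.

\begin{lemma}\label{l2}
For $i=1,2$,
\[
\ln\frac{\|g\|^2}{\|\Pi_ig\|^2}\ \ge\
\frac12\,\Gamma\Big(2\ln\frac{w(\Pi_ig)}{w(g)}\Big).
\]
\end{lemma}

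\begin{proof}
Write $w_0=w(g)$ and $w_1=w(\Pi_ig)$. We may assume $w_1>w_0$. Let
$\langle\cdot\rangle$ denote the average over one segment. On it $\ell$ is
uniformly distributed over an interval $[u-a,u+a]$, and $a$ is the same for
all segments. Put $v=\langle\ell^2\rangle=u^2+a^2/3$. For any $\alpha>0$,
Cauchy--Schwarz gives
\begin{equation}\label{cs}
\langle(\alpha^2+\ell^2)g^2\rangle\ge H(v)\,\langle g\rangle^2,\qquad
H(v)=\big\langle(\alpha^2+\ell^2)^{-1}\big\rangle^{-1}.
\end{equation}
If $a=0$, then $H=\alpha^2+v$. If $a>0$, put
$\varphi=\arctan\frac{u+a}{\alpha}-\arctan\frac{u-a}{\alpha}\in(0,\pi)$.
Integration and the subtraction formula for the cotangent give
\begin{equation}\label{Hv}
H=\frac{2a\alpha}{\varphi},\qquad
v=2a\alpha\cot\varphi-\alpha^2+\frac43a^2 .
\end{equation}
Thus $dH/dv=(\sin\varphi/\varphi)^2$, which increases with $v$. So $H$ is
convex in both cases. The mean of $v$ over the segments, with weights
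proportional to $\langle g\rangle^2$, is $w_1^2$. Integrating (\ref{cs}) and
using Jensen's inequality, we get
\begin{equation}\label{jensen}
(\alpha^2+w_0^2)\|g\|^2\ge H(w_1^2)\,\|\Pi_ig\|^2 .
\end{equation}

Next write $H(v)=r^2\alpha^2$ with $r>1$. We claim that
\begin{equation}\label{q}
v/\alpha^2\le q(r):=r^2-1+5r^2(r-1)^2 .
\end{equation}
This is clear for $a=0$. For $a>0$ put $y=\varphi^2/15<1$. The weights
$6/(j\pi)^2$, $j\ge1$, sum to $1$, and the corresponding mean of
$(j\pi)^{-2}$ is $1/15$. The partial fraction series of the cotangent and
Jensen's inequality therefore give
\[
1-\varphi\cot\varphi=\frac{\varphi^2}{3}\sum_{j\ge1}
\frac{6/(j\pi)^2}{1-\varphi^2/(j\pi)^2}\ \ge\ \frac{5y}{1-y}.
\]
By (\ref{Hv}) we have $2a/\alpha=r^2\varphi$, and so
\[
\frac{v}{\alpha^2}=r^2\varphi\cot\varphi-1+\frac{r^4\varphi^2}{3}
\le r^2-1+5r^2\Big(r^2y-\frac{y}{1-y}\Big).
\]
The last bracket equals $r^2+1-r^2(1-y)-(1-y)^{-1}$, which is at most
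$(r-1)^2$. This proves (\ref{q}).

Now let $s=(w_0/w_1)^{1/2}<1$, and choose $\alpha$ so that
$w_1^2/\alpha^2=q(1/s)$. Since $q$ increases on $[1,\infty)$, (\ref{q})
gives $H(w_1^2)\ge\alpha^2/s^2$. Then (\ref{jensen}) yields
\[
\frac{\|\Pi_ig\|^2}{\|g\|^2}\le s^2\big(1+s^4q(1/s)\big)
=s^2(6-10s+6s^2-s^4)\le\frac{6s^2}{1+4s^2+s^4}.
\]
The last step follows from the identity
\[
6-(6-10s+6s^2-s^4)(1+4s^2+s^4)
=s(1-s)^2(10-10s+10s^2+s^3+2s^4+s^5),
\]
whose right side is nonnegative on $[0,1]$. Finally,
$6s^2/(1+4s^2+s^4)=3/(2+\cosh x)$ for $x=\ln(w_1/w_0)$.
\end{proof}

\section{Gap in the continuous limit}

We write $x_+=\max(x,0)$.

\begin{theorem}\label{t1}
For every $\gamma>0$,
\begin{equation}\label{main1}
\limsup_{M\to\infty}\frac1{M^2}\sum_k(\gamma-\gamma_k)_+
\le\gamma b+\int_\Omega\big(\gamma-\Gamma(h(z))\big)_+\,dz .
\end{equation}
In particular, on a chaotic component with exponent $h$ and $b=0$,
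\begin{equation}\label{gap}
\lim_{M\to\infty}\rho_\Sigma(\gamma)=0\qquad\text{for all }\gamma<\Gamma(h).
\end{equation}
If the rows and columns with $p_j<p_*$ are deleted from $S$, for any fixed
$p_*\in(0,1)$, then the term $\gamma b$ can be dropped from (\ref{main1}),
and (\ref{gap}) holds whatever the value of $b$.
\end{theorem}

\begin{proof}
\emph{Step 1: evolution of one cell.} Fix $n$. For almost every
$z\in\Omega$, all points $z_t=T^tz$ are Lebesgue density points of $\Omega$
at which $T$ is differentiable with $|\det DT|=1$. Fix such a $z$, and put
$f_t=Q^te_{j(z)}$.

The smaller singular value of $DT^n(z)$ is $1/\|DT^n(z)\|$. Choose a unit
vector $\nu_n$ with $|DT^n(z)^{\mathsf T}\nu_n|=1/\|DT^n(z)\|$. Going
backwards, define unit vectors $\nu_t$ and numbers $\mu_t>0$ by
$DT(z_t)^{\mathsf T}\nu_{t+1}=\mu_t\nu_t$. Then
\begin{equation}\label{mu}
\mu_0\mu_1\cdots\mu_{n-1}=1/\|DT^n(z)\| .
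\end{equation}
Let $\ell_t(z')=M\,\nu_t\cdot(z'-z_t)$ near $z_t$, and let $w_t$ be the
width of $f_t$ with respect to $\ell_t$. We have $w_0\le\sqrt2$, and
$w_t\ge\sigma$ by (\ref{minw}).

Let $\eta$ be the supremum of $|\ell_{t+1}\circ T-\mu_t\ell_t|$ over the
cells where $f_t\ne0$ and over $t<n$. Since $U$ is unitary, the width of
$Uf_t$ with respect to $\ell_{t+1}$ satisfies
\begin{equation}\label{contract}
w(Uf_t)\le\mu_tw_t+\eta\le(\mu_t+\eta/\sigma)\,w_t .
\end{equation}
By induction on $t\le n$, differentiability at the points $z_t$ confines
$f_t$ to a distance $O(1/M)$ from $z_t$. It follows that $\eta\to0$ as
$M\to\infty$.

The passage from $f_0$ to $f_n$ contains $2n$ averagings $\Pi_1$ or $\Pi_2$.
Let $x_1,\dots,x_{2n}$ be the increments of $\ln w$ in them. By (\ref{mu})
and (\ref{contract}),
\[
\sum_{i=1}^{2n}x_i\ge\ln\frac{w_n}{w_0}-\sum_{t<n}\ln(\mu_t+\eta/\sigma)
\ge\ln\|DT^n(z)\|-\ln\sqrt{24}-o(1).
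\]
Note that $\ln\sqrt{24}<2$. Lemma~\ref{l2} and the convexity of $\Gamma$ now
give, for large $M$,
\begin{equation}\label{collision}
-\ln\|f_n\|^2\ge\frac12\sum_{i=1}^{2n}\Gamma(2x_i)\ge n\,\Gamma(h_n(z)),
\qquad h_n(z)=\frac{\ln\|DT^n(z)\|-2}{n}.
\end{equation}
All cells met in this evolution lie within $O(1/M)$ of the density points
$z_t$, so $p_i\to1$ uniformly on them. Since
$0\le B_{ij}\le Q_{ij}/\sqrt{p_ip_j}$, we conclude that
\begin{equation}\label{collB}
\limsup_{M\to\infty}\|B^ne_{j(z)}\|^2\le e^{-n\Gamma(h_n(z))}.
\end{equation}

\emph{Step 2: counting.} Any square matrix $X$ with eigenvalues $\zeta_k$
satisfies
\[
\prod_k(1+|\zeta_k|^2)\le\det(1+X^*X)\le\prod_j(1+\|Xe_j\|^2).
\]
The second inequality is Hadamard's. For the first, bring $X$ to triangular
form by a unitary conjugation. The determinant is the sum of the squared
moduli of all minors of $X$, and the principal minors alone give the left
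side. Taking $X=e^{\gamma n/2}B^n$ on $J$, we obtain
\begin{equation}\label{had}
\frac1{M^2}\sum_k(\gamma-\gamma_k)_+\le
\int_{\Omega_M}\frac1n\ln\big(1+e^{\gamma n}\|B^ne_{j(z)}\|^2\big)\,dz .
\end{equation}
The integrand is at most $\gamma+n^{-1}\ln2$. We use this bound on
$\Omega_M\setminus\Omega$, which has area $b_M$. On $\Omega$ we use
(\ref{collB}) and the reverse Fatou lemma. The upper limit of (\ref{had}) is
then at most
\[
\gamma b+\frac{\ln2}{n}+\int_\Omega\big(\gamma-\Gamma(h_n(z))\big)_+\,dz .
\]
Letting $n\to\infty$ gives (\ref{main1}). To get (\ref{gap}), apply
(\ref{main1}) at the value $\Gamma=\Gamma(h)$ and use
$(\Gamma-\gamma)N(\gamma)\le\sum_k(\Gamma-\gamma_k)_+$.

Deleting rows and columns can only reduce the entries of $B^n$. The same
proof therefore applies to any principal submatrix of $S$, with $b$ replaced
by the upper limit of the area of the retained cells outside $\Omega$. For
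the threshold $p_*$ this limit is zero, because $p_{j(z)}\to0$ for almost
every $z\notin\Omega$. Also $p_{j(z)}\to1$ for almost every $z\in\Omega$, so
the matrix size is still of order $M^2$.
\end{proof}

The rate $\Gamma(h)$ corresponds to the radius
$|\lambda|=3/(2+\cosh(h/2))$. The last paragraph of the proof also covers
the matrices with absorption studied in \cite{fs13}.

\section{Slow modes at finite cell size}

In this section $T$ is a $C^2$ area-preserving diffeomorphism of the torus.
We assume that it does not keep a grid direction aligned with the grid:
\begin{itemize}
\item[(G)] There is $k_0$ such that, for every $z$ and each of the two
coordinate vectors $e$, some vector $DT^t(z)e$ with $1\le t\le k_0$ is
parallel to neither coordinate axis.
\end{itemize}
The time needed to stretch by a factor $e^L$ is
\[
\tau_L(z)=\min\{t\ge0:\ \|DT^t(z)\|\ge e^L\}\in[0,\infty].
\]
Sticking orbits are those with a large $\tau_L$. The resolution is measured
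by
\[
\epsilon=b_M+1/M .
\]

\begin{theorem}\label{t2}
Assume (G). There are constants $c,C>0$, depending only on $T$, such that
for every invariant set $\Omega$ of positive area, every $M$ with
$\epsilon<1$ and every $0<\gamma\le1$,
\begin{equation}\label{main2}
\frac{N(\gamma)}{M^2}\le
C\gamma\,\big|\{z\in\Omega:\ \tau_L(z)>cL/\gamma\}\big|+C\epsilon^{c},
\qquad L=\frac1{10}\ln\frac1\epsilon .
\end{equation}
\end{theorem}

The proof uses three lemmas. The constants $c,C$ depend only on $T$ and may
change from line to line, and $M$ is assumed larger than such a constant.
Let $\mathcal E(f)=\sum|f_i-f_j|^2$, summed over pairs of cells with a common
edge. The first lemma says that the averaging acts as a diffusion in both
directions.

\begin{lemma}\label{l3}
For every vector $f$,
\begin{equation}\label{ell}
\mathcal E(f)\le C\big(\|f\|^2-\|Q^{k_0}f\|^2\big).
\end{equation}
Moreover, $\|Q^me_j\|^2\le C/m$ for all $j$ and all $1\le m\le M^2$.
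\end{lemma}

\begin{proof}
We use cell units. Take the common edge of two cells $C_i,C_j$, with
midpoint $z$ and direction $e$. By (G) and compactness, for some $t\le k_0$
both components of $DT^t(z)e$ have modulus between $c$ and $C$. On
$C_i\cup C_j$ the map $T^t$ differs by $O(1/M)$ from its affine
approximation at $z$.

The affine image of the middle half of the edge is a segment transverse to
both families of grid lines. Only a fraction $O(d)$ of it lies within
distance $d$ of these lines. Hence, for a fixed small $d'\le1/8$, there is a
disc of radius $d'$ centred on the middle half of the edge that $T^t$ maps
into a single cell. On the images of its two halves $U^tf$ equals $f_i$ and
$f_j$, while $\Pi U^tf$ is constant. So the image of the disc contributes at
least $(\pi d'^2/4)|f_i-f_j|^2$ to $\|(1-\Pi)U^tf\|^2$. Discs of different
edges are disjoint, and therefore
\[
\mathcal E(f)\le C\sum_{t=1}^{k_0}\|(1-\Pi)U^tf\|^2 .
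\]
On the other hand,
\[
\|(1-\Pi)U^tf\|\le\|U^tf-Q^tf\|\le\sum_{s<t}\|UQ^sf-Q^{s+1}f\|,
\]
and the square of the $s$-th term is $\|Q^sf\|^2-\|Q^{s+1}f\|^2$.
Cauchy--Schwarz gives (\ref{ell}).

Now let $f$ be a probability vector and $u=\|f\|^2$. Its discrete Fourier
transform has modulus at most $1$. Splitting Parseval's sum at frequencies
$|\theta|_\infty\le R$, with $\theta\in(-\pi,\pi]^2$, gives
\[
u\le\Big(\frac R\pi+\frac1M\Big)^2+\frac{\pi^2}{4R^2}\,\mathcal E(f).
\]
If $u\ge9/M^2$, the choice $R=\sqrt u$ gives $\mathcal E(f)\ge cu^2$. By
(\ref{ell}), $1/\|Q^me_j\|^2$ thus grows by at least $c$ in every $k_0$
steps until it exceeds $M^2/9$. It starts at $1$ and never decreases, which
proves the second claim.
\end{proof}

Under (G), the loss of norm is proportional to the logarithm of the
stretching, even if the stretching is very slow.

\begin{lemma}\label{l4}
There is $\kappa\in(0,1]$, depending only on $T$, with the following
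property. If $L>0$, $\tau_L(z)\le n$ and $n^3e^{4L}\le cM$, then
$\|Q^ne_{j(z)}\|^2\le Ce^{-\kappa L}$.
\end{lemma}

\begin{proof}
Since $\|Q\|\le1$, we may take $n=\tau_L(z)$. We use the notation of Step~1
in the proof of Theorem~\ref{t1}. For $0\le s\le t\le n$, area preservation
gives
\[
\|DT^{t-s}(z_s)\|\le\|DT^t(z)\|\,\|DT^s(z)\|\le Ce^{2L}.
\]
In cell units, the displacement from $z_t$ of any point in the support of
$f_t$ is produced by a recursion
\[
\xi_{s+1}=DT(z_s)\xi_s+\zeta_s,\qquad
|\zeta_s|\le\sqrt2+C|\xi_s|^2/M,\qquad|\xi_0|\le\sqrt2 .
\]
By induction $|\zeta_s|\le2$ and $|\xi_s|\le Cne^{2L}$. Hence
$\eta\le Cn^2e^{4L}/M\le1/n$.

Put $\delta_t=\ln(\|f_t\|^2/\|f_{t+1}\|^2)$, $g=Uf_t$ and
$\ell=\ell_{t+1}$. Then $\|g-\Pi g\|^2\le\delta_t\|g\|^2$. The identity
\[
\Pi\ell\cdot\Pi g=\Pi(\ell g)-\Pi[(\ell-\Pi\ell)(g-\Pi g)]
\]
gives
\[
\sqrt{w_{t+1}^2-\sigma^2}\;\|\Pi g\|=\|\Pi\ell\cdot\Pi g\|
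\le\|\ell g\|+\sigma\|g-\Pi g\| .
\]
With $u_t=\mu_tw_t+\eta$, (\ref{contract}) then yields
$w_{t+1}^2\le\sigma^2+e^{\delta_t}(u_t+\sigma\sqrt{\delta_t})^2$. Therefore
\[
\ln\frac{w_{t+1}}{u_t}\le\frac{\delta_t}{2}+\frac{\sigma\sqrt{\delta_t}}{u_t}
+\frac{\sigma^2}{2u_t^2}\le\delta_t+\frac{\sigma^2}{u_t^2}.
\]
Since $\mu_t\ge c$, we have $cw_t\le u_t\le\mu_tw_t(1+C\eta)$. Summing over
$t<n$, and using (\ref{mu}) and $w_n/w_0\ge1/\sqrt{24}$, we get
\begin{equation}\label{sum}
L\le C+\sum_{t<n}\delta_t+C\sum_{t<n}w_t^{-2}.
\end{equation}

It remains to bound the last sum. Fix $t$ and write $f=f_t$. Let $l_i$ be
the value of $\ell_t$ at the centre of cell $i$, and choose a coordinate
vector $e$ with $|\nu_t\cdot e|\ge2^{-1/2}$. Summation by parts gives
\[
\sum_i\frac{l_i+l_{i+e}}{2}\,(f_{i+e}+f_i)(f_{i+e}-f_i)
=-(\nu_t\cdot e)\,\|f\|^2 .
\]
As $\sum_il_i^2f_i^2\le w_t^2\|f\|^2$, Cauchy--Schwarz yields
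$2^{-1/2}\|f\|\le(2w_t+1)\mathcal E(f)^{1/2}$. Together with
$w_t\ge\sigma$ and (\ref{ell}), this gives
\[
w_t^{-2}\le C\Big(1-\frac{\|f_{t+k_0}\|^2}{\|f_t\|^2}\Big)
\le C(\delta_t+\dots+\delta_{t+k_0-1}).
\]
Use this for $t\le n-k_0$, and $w_t^{-2}\le12$ for the remaining terms. Then
(\ref{sum}) becomes $L\le C+C\sum_{t<n}\delta_t=C-C\ln\|f_n\|^2$.
\end{proof}

The third lemma allows different evolution times to be used in different
parts of the phase space.

\begin{lemma}\label{l5}
For any partition $J=A\cup A'$, any $\gamma>0$ and any integers $m,n\ge1$,
\[
\tfrac12N(\gamma)\le e^{4\gamma m}\|B^m\one_A\|_{\HS}^2
+e^{4\gamma n}\|B^n\one_{A'}\|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
Let $V$ be the sum of the generalized eigenspaces of $B^{\mathsf T}$ with
$\gamma_k\le\gamma$. Its dimension is $N=N(\gamma)$. Let $R$ be the
restriction of $B^{\mathsf T}$ to $V$. The singular values of $R^m$ are at
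most $1$, and their product is at least $e^{-\gamma mN/2}$. So at most $N/4$
of them are below $e^{-2\gamma m}$. Hence $V$ has a subspace $V_m$ of
codimension at most $N/4$ on which $\|R^{-m}v\|\le e^{2\gamma m}\|v\|$.

Define $V_n$ in the same way, and let $W$ be the orthogonal projection on
$V_m\cap V_n$. Then
\[
N/2\le\|W\|_{\HS}^2=\|\one_AW\|_{\HS}^2+\|\one_{A'}W\|_{\HS}^2 .
\]
Since $W=(B^{\mathsf T})^mR^{-m}W$, we have
$\|\one_AW\|_{\HS}\le e^{2\gamma m}\|B^m\one_A\|_{\HS}$. The same argument
applies to $A'$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Since $N\le M^2$, we may assume that $\epsilon$ is small. Suppose first that
$\gamma\ge\epsilon^{1/10}$, and set
\[
m=\lceil1/\gamma\rceil,\qquad
n=\lceil\kappa L/(8\gamma)\rceil\le(L+1)\epsilon^{-1/10}.
\]
Then $m\le M^2$ and $n^3e^{4L}\le(L+1)^3\epsilon^{-7/10}\le c/\epsilon\le cM$.

Let $A'$ consist of the cells of $J$ that contain a point with
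$\tau_L\le n$, and let $A=J\setminus A'$. With
$\Phi=|\{z\in\Omega:\tau_L(z)>n\}|$ we have $\#A\le M^2(\Phi+b_M)$.
Lemmas~\ref{l1}, \ref{l3} and \ref{l4} give
\[
\|B^m\one_A\|_{\HS}^2\le CM^2(\gamma\Phi+m^2\epsilon),\qquad
\|B^n\one_{A'}\|_{\HS}^2\le CM^2(\epsilon^{\kappa/10}+n^2\epsilon).
\]
Also $e^{4\gamma m}\le e^8$ and $e^{4\gamma n}\le e^4\epsilon^{-\kappa/20}$.
By Lemma~\ref{l5},
\[
N(\gamma)/M^2\le C\big(\gamma\Phi+\epsilon^{\kappa/20}
+(L+1)^2\epsilon^{3/4}\big),
\]
which implies (\ref{main2}). For $\gamma<\epsilon^{1/10}$, use
$N(\gamma)\le N(\epsilon^{1/10})\le CM^2\epsilon^c$.
\end{proof}

We now connect (\ref{main2}) with recurrences. Let $\Omega$ be a chaotic
component and $Y\subset\Omega$ a set of positive area. Let $P(t)$ be the
fraction of $Y$ whose first return time exceeds $t$. Let $Z_u$ be the set of
points of $\Omega$ that avoid $Y$ at times $0,\dots,u-1$. Kac's tower
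decomposition gives
\begin{equation}\label{kac}
|Z_u|=|Y|\sum_{t\ge u}P(t).
\end{equation}

Call $Y$ \emph{expanding} if, for some $\chi>0$, we have
$\|DT^t(z)\|\ge e^{\chi k}$ whenever $z\in Y$ and $t$ is its $k$-th return
time. Every chaotic component contains such a set. Indeed, let $v(z)$ be the
unit unstable Oseledets vector, and take the points with
$|DT^t(z)v(z)|\ge e^{ht/2}$ for all $t\ge0$. Almost every orbit is in this
set at the time when $e^{-ht/2}|DT^t(z)v(z)|$ is smallest.

\begin{corollary}
Assume (G), and let $\Omega$ be a chaotic component and $\beta>1$. For all
small $\gamma$ and all $M$ with $\epsilon<1$ the following hold, with
constants independent of $\gamma$ and $M$.
\begin{itemize}
\item[(a)] If the recurrences to some expanding set satisfy
$P(t)=O(t^{-\beta})$, then
\[
\rho_\Sigma(\gamma)\le C\gamma^\beta+C\epsilon^c .
\]
\item[(b)] If $|\{z\in\Omega:\|DT^n(z)\|<e^{\chi n}\}|=O(n^{1-\beta})$ for
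some $\chi>0$, then
\[
\rho_\Sigma(\gamma)\le C\gamma^\beta\big(\ln(1/\epsilon)\big)^{1-\beta}
+C\epsilon^c .
\]
\end{itemize}
\end{corollary}

\begin{proof}
We may assume $L\ge1$. Put $n=\lfloor cL/\gamma\rfloor$, with $c$ as in
(\ref{main2}).

(a) Suppose that $\tau_L(z)>n$ and that the orbit of $z$ visits $Y$ at times
$t_0<\dots<t_k\le n$. Then
$e^{\chi k}\le\|DT^{t_k}(z)\|\,\|DT^{t_0}(z)\|\le e^{2L}$, so there are at
most $C_1L$ visits, with $C_1=1+2/\chi$. The times $0,\dots,n$ contain
$p=\lceil2C_1L\rceil$ consecutive blocks of length
$u=\lfloor(n+1)/p\rfloor\ge c'/\gamma$. At least half of the blocks contain
no visit. Thus $T^{iu}z\in Z_u$ for at least half of the indices
$0\le i<p$. By Markov's inequality, invariance of area and (\ref{kac}),
\[
|\{z\in\Omega:\tau_L>n\}|\le2|Z_u|\le C\gamma^{\beta-1}.
\]
Insert this in (\ref{main2}).

(b) For small $\gamma$ we have $L\le\chi n$. Then $\tau_L(z)>n$ implies
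$\|DT^n(z)\|<e^{\chi n}$. The area in (\ref{main2}) is therefore at most
$C(L/\gamma)^{1-\beta}$.
\end{proof}

The hypothesis in (b) is the large deviation form of the recurrence law,
which is the form measured in \cite{artuso}.

\section{Chirikov standard map and other maps}

\paragraph{Standard map.} For (\ref{std}),
\[
DT=\begin{pmatrix}1+a&1\\a&1\end{pmatrix},\qquad a=K\cos2\pi x .
\]
The vector $(0,1)$ is sent to $(1,1)$. The vector $(1,0)$ is sent to
$(1+a,a)$, which is parallel to an axis only for $a=0$ or $a=-1$. For $a=-1$
it is vertical and leaves the axes at the next step. So (G) holds with
$k_0=4$ unless $a$ vanishes at three consecutive points of an orbit. For
$K\ne0$ this requires $x_0,x_1,x_2\in\frac14+\frac12\mathbb Z$. The relation
\[
x_2-2x_1+x_0=\frac K{2\pi}\sin2\pi x_1\pmod1
\]
then forces $K\in\pi\mathbb Z$.

Thus Theorem~\ref{t2} holds without further assumptions for every
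$K\notin\pi\mathbb Z$. This includes both parameters, $K_g$ and $7$, studied
in \cite{fs10}. The symmetry reduction used there restricts $S$ to symmetric
vectors, which can only lower $N(\gamma)$.

Theorem~\ref{t1} applies for every $K$. Its consequence (\ref{gap}) needs a
chaotic component. At $K_g$ the existence of one is the numerically
supported premise of \cite{fs10}, and it is not proved here. For all large
$K$, the recent preprint \cite{openai} establishes positive metric entropy,
and Pesin theory \cite{pesin} then provides a chaotic component. On it the
matrix with threshold $p_*$ has the gap (\ref{gap}). Nothing else in this
paper depends on \cite{openai}.

\paragraph{Separatrix map.} The second map of \cite{fs10} is
$\bar y=y+\sin2\pi x$, $\bar x=x+(\Lambda/2\pi)\ln|\bar y|$. At the parameter
studied there, the computed chaotic layer lies in $|y|<4$. Taking $y$ modulo
$8$ and rescaling it gives a map of the unit torus with the same grid. This
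map is smooth outside a closed null set, and $\ln\|DT\|$ is integrable. So
Theorem~\ref{t1} applies.

\paragraph{Linked twist map.} Let $T=T_2T_1$, where
\[
T_1(x,y)=(x+2y,y)\ \text{ for }0\le y\le\tfrac12,\qquad
T_2(x,y)=(x,y+2x)\ \text{ for }0\le x\le\tfrac12,
\]
and each map is the identity elsewhere. The square $(\frac12,1)^2$ is an
island of fixed points. Its complement $\Omega$ is ergodic with a positive
Lyapunov exponent \cite{burton,wojtkowski}, and clearly $b=0$.

Take $Y=[0,\frac12]^2$. Points with $\frac12<x<\frac34$ and $0<y<1/(8u)$
avoid $Y$ for $u$ steps. By (\ref{kac}), $\sum_{t\ge u}P(t)\ge1/(8u)$, so the
recurrences cannot decay faster than $t^{-2}$. Nevertheless
$\rho_\Sigma(\gamma)\to0$ for all $\gamma<\Gamma(h)$. This is an
unconditional counterexample, with a divided phase space, to the conjectured
equality of the two exponents in the continuous limit.

\paragraph{Role of the hypotheses.} The condition $h>0$ cannot be dropped
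from (\ref{gap}). For $K=0$ and $\Omega$ equal to the torus, each row of
cells is invariant. The eigenvalues in a row have moduli $|\cos(\pi k/M)|$,
$0\le k<M$, so $\rho_\Sigma(\gamma)\to(2/\pi)\arccos e^{-\gamma/2}>0$.

The term $\gamma b$ in (\ref{main1}) is sharp. Let $\Omega$ be a dense union
of disjoint dyadic squares with $|\Omega|<1$. Let $T$ be a baker's map on
each square and the identity elsewhere. Then $h=\ln2$ on $\Omega$ and
$b=1-|\Omega|$. If $M$ is a power of $2$, every cell not contained in one of
the squares is invariant and gives an eigenvalue $1$. There are at least
$bM^2$ such cells. So (\ref{main1}) is an equality for
$\gamma\le\Gamma(\ln2)$.

\section{Discussion}

The Ulam operators converge strongly on $L^2(\Omega)$ to the unitary
Perron--Frobenius operator, because the cell averages converge strongly to
the identity. This convergence does not control the eigenvalue count. On a
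chaotic component with $b=0$, Theorem~\ref{t1} shows that any limiting
distribution of eigenvalues lies in the disc
\[
|\lambda|\le\frac{3}{2+\cosh(h/2)} .
\]
Individual rates may still tend to zero, as they do in \cite{fs10}, but they
form a vanishing fraction of the spectrum. In particular, an algebraic
$P(t)$ is not the Laplace transform of the limiting density of rates. The
number of eigenvalues near the unit circle also grows more slowly than the
matrix size in the closed system, and not only with absorption as observed
in \cite{fs13}.

For large $h$ the radius is close to $6e^{-h/2}$. Up to the constant, this
is the radius found for random Markov matrices of entropy $h$
\cite{horvat}. For small $h$ we have $\Gamma(h)\approx h^2/12$. We do not
claim that $\Gamma$ is optimal. It need not reach the window
$0.04\le\gamma\le0.3$ fitted in \cite{fs10}, so Theorem~\ref{t1} excludes
the law (\ref{law}) at small $\gamma$ without excluding a nonzero limit
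inside that window.

Theorem~\ref{t2} suggests why the simulations show the Poincar\'e exponent.
Suppose that $b_M$ decays as a power of $M$, as expected for a fat fractal
\cite{farmer}, and that the hypothesis of part (b) of the corollary holds.
Then
\begin{equation}\label{final}
\rho_\Sigma(\gamma)\le C\,\frac{\gamma^\beta}{(\ln M)^{\beta-1}}+CM^{-c}.
\end{equation}
The exponent arises as $1+(\beta-1)$. The first term comes from the
two-dimensional diffusion caused by the cells. The second comes from the
area of orbits that stick for a time of order $(\ln M)/\gamma$. A
logarithmic prefactor is hard to distinguish from a constant numerically.
In \cite{fs10} the prefactor did fall by about a factor of two between
$M=200$ and $M=1600$, and the fall was expected to saturate.

Two questions remain open. We have no lower bound matching (\ref{final}), so
equality of the exponents on a finite grid is not established. Also, the
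algebraic hypotheses of the corollary have only numerical support for the
standard map at $K_g$.

\end{document}
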